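\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\lin}{span}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{remark}
\newtheorem{question}[definition]{Question}

\begin{document}
\title{Shape and inscribability for simplicial polytopes\\ via planar projections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that in every dimension $d\geq4$ the facet list of a simplicial polytope can prescribe its entire shape.
Every convex body is approximated by simplicial polytopes whose realization is unique up to a projective transformation and an arbitrarily small error.
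If the body is smooth, these polytopes can be inscribed in it.
It follows that a smooth convex body is determined, up to projective equivalence, by the list of simplicial spheres that can be inscribed in it.
We also obtain polytopes that cannot be realized with all vertices outside a ball and all facets meeting it, which solves a problem of Chen and Padrol.
\end{abstract}
\tableofcontents

\section{Introduction}
\subsection{Previous results}
How much does the combinatorial type of a polytope say about its shape?
An early instance of this question is Steiner's problem from 1832, which asks whether every polytope has a realization with its vertices on a sphere; see the survey \cite{PZ16}.
The answer is negative already in dimension $3$.
Still, every $3$-polytope can be realized with its edges tangent to a sphere, by the Koebe--Andreev--Thurston theorem.
Schramm \cite{S92} showed that any smooth strictly convex body can take the place of the sphere.

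In higher dimensions, small simplicial polytopes are very flexible.
Firsching \cite{F17} found that at least $161\,978$ of the $162\,004$ simplicial $4$-polytopes with $10$ vertices are inscribable.
Chen and Padrol \cite{CP17} introduced a hierarchy of weaker properties: a polytope is \emph{$(i,j)$-scribable} if it has a realization whose $i$-faces avoid a ball and whose $j$-faces cut it.
For $d\geq4$ they found $d$-polytopes that are not $(i,j)$-scribable when $j-i\leq d-3$, and for even $d$ also when $j-i=d-2$.
They left open whether every $d$-polytope has the weakest of these properties, $(0,d-1)$-scribability.

The known constructions that do prescribe a shape use extra dimensions.
\begin{itemize}
\item Below \cite{B02} and Dobbins \cite{D11} showed that a $k$-polytope with algebraic coordinates is a face of a $(k+2)$-polytope in whose realizations the projective type of this face never changes.
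\item Adiprasito and Ziegler \cite{AZ15} constructed infinitely many projectively unique polytopes in dimension $69$. Adiprasito and Padrol \cite{AP16} showed that every algebraic polytope is a face of a projectively unique polytope of large dimension.
\item The universality theorems for simplicial polytopes \cite{M88,AP17} and for inscribed simplicial polytopes \cite{APT15} use polytopes of unbounded dimension.
\end{itemize}
The first two items, like Richter-Gebert's universality theorem for $4$-polytopes \cite{RG96}, depend on faces that are not simplices, since such faces impose equations on the vertices.
A simplicial sphere imposes only strict inequalities.

\subsection{Our contributions}
Let $d\geq4$ and let $K\subset\R^d$ be any convex body. Our main result is Theorem \ref{main}:
\begin{quote}
\emph{For every $\varepsilon>0$ there is a simplicial $d$-polytope $P$ within distance $\varepsilon$ of $K$ such that every realization of $P$ agrees with $P$ up to $\varepsilon$, vertex by vertex, after a projective transformation.}
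\end{quote}
The error cannot be removed, because realization spaces of simplicial polytopes are open. The statement is false for $d=3$, see Section \ref{scribe}.
It implies that a closed, projectively invariant class of convex bodies contains a realization of every simplicial $d$-polytope only if it contains all convex bodies in $\R^d$.

If $K$ is \emph{smooth}, which for us means that its boundary is $C^2$ with positive curvature, then we find $P$ with all vertices on $\partial K$.
We draw three conclusions, each for all $d\geq4$.
\begin{description}
\item[inscribability:] Two smooth convex bodies have the same inscribable simplicial polytopes if and only if they are projectively equivalent (Theorem \ref{bodies}).
\item[scribability:] There is a simplicial $d$-polytope that is not $(i,j)$-scribable for any $i\leq j$. The obstruction applies to all algebraic hypersurfaces of a given degree (Theorem \ref{nonscribable}).
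\item[chirotopes:] Every realizable uniform matroid polytope of rank $d+1$ is forced on a subset of the vertices of some simplicial $d$-polytope (Theorem \ref{chiro}).
\end{description}

The proof uses projections from faces of codimension $3$, whose images are convex polygons.
Seven edges can force an inequality on six vertices of such a polygon (Section \ref{hex}).
Many of these inequalities together determine the polygon approximately (Section \ref{curves}), and several projections together determine a configuration in $\R^d$ (Section \ref{views}).
In Sections \ref{cameras} and \ref{placing} we place all the necessary points on $\partial K$.

Some of the ideas have predecessors.
Our hexagon is a one-sided, simplicial relative of Richter-Gebert's hexagonal $2$-face whose shape cannot be prescribed \cite{RG96}.
Section \ref{curves} uses the classical M\"obius net, and an approximate rigidity theorem for point sets whose \emph{entire} chirotope is given is due to Goaoc and Padrol \cite{GoP25}.
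Section \ref{views} is a version of reconstruction from two views in computer vision \cite{HZ04}.
Gonska and Padrol \cite{GP16} also inscribe polytopes in smooth bodies by placing points at very different scales.

\subsection{Remaining questions}
Our proof uses compactness and gives no bound on the size of $P$.
\begin{question}[see Theorem \ref{main}]
For fixed $K$, can the number of vertices be polynomial in $1/\varepsilon$?
\end{question}
Although the main theorem fails in dimension $3$, its first consequence might still hold there.
\begin{question}[see Theorem \ref{bodies}]
Are two smooth convex bodies in $\R^3$ with the same inscribable simplicial polytopes projectively equivalent?
\end{question}

\section{Methods for prescribing shapes}
\setcounter{subsection}{-1}
\subsection{Definitions and notations}
Throughout, $d\geq4$.
We identify a point $x\in\R^d$ with the vector $(x,1)\in\R^{d+1}$ and with its positive multiples, and likewise for points in the plane.
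A projective transformation that is applied to a convex body is always required to be finite on it.
We write $d_H$ for the Hausdorff distance.
If $K$ is smooth and $g\in\partial K$, then $\tau_g$ is the linear form of norm one that vanishes at $g$ and is positive on the rest of $K$.
A \emph{realization} of a polytope $P$ is a polytope $P'$ together with a bijection $v\mapsto v'$ of the vertices that induces an isomorphism of the face lattices.

\begin{definition}[face of a configuration]
Let $Z\subset\R^d$ be finite. A subset $F\subset Z$ is a \emph{face} if it is linearly independent and some linear form \emph{exposes} it, that is, vanishes on $F$ and is positive on $Z\setminus F$.
\end{definition}
Subsets of faces are faces. A face $F$ remains a face under each of the following operations:
\begin{enumerate}[(P1)]
\item perturbing the points of $Z$ sufficiently little;
\item adding points that are sufficiently close to a point of $Z\setminus F$.
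\end{enumerate}
Let $G$ be a face with $d-2$ vertices of a simplicial $d$-polytope.
The \emph{projection from $G$} is the map $\R^{d+1}\to\R^{d+1}/\lin G$.
It maps the polytope onto a convex polygon.
The vertices of this polygon are the images of the vertices in the link of $G$, in the cyclic order of the link.

\begin{lemma}\label{cone}
For every convex body $K$ and every $\varepsilon>0$ there is $\eta>0$ with the following property.
Let $C\subset\R^{d+1}$ be a closed convex cone whose boundary contains a set $Y\subset\R^d$ with $d_H(Y,\partial K)<\eta$.
Then $C$ is the cone over a convex body $K'$ with $d_H(K',K)<\varepsilon$.
If $K$ is strictly convex, then moreover all segments in $\partial K'$ are shorter than $\varepsilon$.
\end{lemma}
\begin{proof}
The set $K'=\{x\mid(x,1)\in C\}$ contains $\conv Y$, which tends to $K$ as $\eta\to0$.
Suppose that for arbitrarily small $\eta$ it can contain a point at distance $\varepsilon$ from $K$, and let $y$ be a limit of such points.
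Some point of $\partial K$ is interior to $\conv(K\cup\{y\})$.
Hence eventually some point of $Y$ is interior to $K'$, a contradiction.
So $K'$ is bounded and close to $K$.
In particular $C$ contains no nonzero vector with last coordinate $\leq0$.
Finally, a limit of segments in $\partial K'$ lies in $\partial K$.
\end{proof}

\subsection{An inequality for hexagons}\label{hex}
A \emph{hexagon} is a sequence $p_1,\dots,p_6$ of points in the plane, in strictly convex position and in clockwise or counterclockwise order.
We consider the three lines
\[L=p_2p_3,\qquad M=p_1p_4,\qquad N=p_5p_6.\]
With $[ijk]=\det(p_i,p_j,p_k)$ we put
\[\Delta=\det(p_2\times p_3,\,p_1\times p_4,\,p_5\times p_6)=[156][234]-[123][456].\]
So $\Delta=0$ if and only if $L,M,N$ are concurrent.
The hexagon is \emph{positive} if $\Delta>0$.
Passing to the \emph{mirror hexagon} $p_1,p_6,p_5,p_4,p_3,p_2$ changes the sign of $\Delta$.

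Since the diagonals of a convex quadrilateral cross, the intersections of the three lines are given by vectors
\begin{equation}\label{abc}
\begin{aligned}
a&=p_1-\lambda p_4=\alpha_1p_2-\beta_1p_3,\\
b&=p_1-\mu p_4=\alpha_2p_6-\beta_2p_5,\\
c&=\alpha_3p_2-\beta_3p_3=\alpha_4p_6-\beta_4p_5,
\end{aligned}
\end{equation}
where $\lambda,\mu$ and all $\alpha_i,\beta_i$ are positive.

Suppose that each vector $p_i$ has a \emph{height} $s_i\in\R$, which is rescaled whenever $p_i$ is.
For crossing chords $ij$ and $kl$ we have $\alpha p_i+\beta p_j=\gamma p_k+\delta p_l$ with positive coefficients.
We write $ij\succ kl$ if $\alpha s_i+\beta s_j>\gamma s_k+\delta s_l$.

\begin{lemma}\label{algebra}~
\begin{enumerate}[\rm i)]
\item Each of the inequalities $\lambda<\mu$, $\ \beta_1/\alpha_1<\beta_3/\alpha_3$ and $\beta_4/\alpha_4<\beta_2/\alpha_2$ is equivalent to $\Delta>0$.
\item The hexagon is positive if it has heights with
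\begin{equation}\label{weave}
13\succ24,\qquad46\succ15,\qquad14\succ25,\qquad25\succ36.
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
All statements are invariant under rescaling the $p_i$.
Let $y$ be a linear form that vanishes on $M$, and scale so that $y(p_2)=y(p_3)=1$ and $y(p_5)=y(p_6)=-1$.
Then $\alpha_1=\beta_1$ and $\alpha_2=\beta_2$. Put $\kappa=y(c)=\alpha_3-\beta_3=\beta_4-\alpha_4$.

i) We have $\lambda=[123]/[234]$ and $\mu=[156]/[456]$, so $\Delta>0$ means $\lambda<\mu$.
The other two inequalities both mean $\kappa<0$.
The last line of \eqref{abc} gives
\[\alpha_4(p_6-p_5)=\beta_3(p_2-p_3)+\kappa(p_2+p_5).\]
Here $p_6-p_5$ and $p_2-p_3$ are positive multiples of $b$ and $a$, and $p_2+p_5$ is a positive combination of $p_1$ and $p_4$.
Applying a linear form with the values $\lambda$ at $p_1$ and $1$ at $p_4$, we see that $\lambda-\mu$ and $\kappa$ have the same sign.

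ii) After subtracting a linear form from the heights we have $s_1=s_4=0$.
The first three relations now say $s_3>s_2$, $s_6>s_5$ and $s_2+s_5<0$.
The fourth gives
\[\alpha_3s_2+\beta_4s_5>\beta_3s_3+\alpha_4s_6>\beta_3s_2+\alpha_4s_5.\]
Hence $\kappa(s_2+s_5)>0$, and so $\kappa<0$.
\end{proof}

\begin{definition}[certified hexagon]
Let $G=G'\cup\{v,w\}$ be a face of a configuration, where $|G|=d-2$ and $|G'|=d-4$.
Let $s$ be a linear form with $s(v)=1$ that vanishes on $G\setminus\{v\}$.
Points $y_1,\dots,y_6$ outside $G$ form a \emph{certified hexagon} for $G$ if
\begin{enumerate}[\rm i)]
\item each $G\cup\{y_i\}$ is a face, and the projections of $y_1,\dots,y_6$ from $G$ form a hexagon,
\item $G'\cup\{y_i,y_j\}$ is a face for each of the seven chords $ij$ in \eqref{weave},
\item the heights $s(y_i)$ satisfy \eqref{weave}.
\end{enumerate}
\end{definition}

\begin{proposition}\label{certified}
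A certified hexagon of a simplicial polytope projects from $G$ to a positive hexagon in every realization.
\end{proposition}
\begin{proof}
By Lemma \ref{algebra} it suffices to show that the relations \eqref{weave} depend only on the combinatorial type.
Take any realization and work modulo $\lin G'$.
This gives a $4$-polytope $Q$ whose boundary complex is the link of $G'$.
Let $ij,kl$ be one of the four pairs of crossing chords.
The vectors $y_i,y_j,y_k,y_l,v,w$ span $\R^5$, so they have only one linear dependence up to scaling. It reads
\[\alpha y_i+\beta y_j-\gamma y_k-\delta y_l=\sigma v+\sigma'w,\qquad\alpha,\beta,\gamma,\delta>0,\]
and $ij\succ kl$ means $\sigma>0$.
Applying forms that expose the edges $y_iy_j$ and $y_ky_l$ shows that $\sigma\sigma'<0$.
Hence the triangles $y_iy_jw$ and $y_ky_lv$ cross transversally in one interior point if $\sigma>0$, and they are disjoint otherwise.
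Their boundaries are disjoint cycles in the graph of $Q$.
So $ij\succ kl$ holds if and only if these cycles have nonzero linking number in the $3$-sphere $\partial Q$.
This is a combinatorial condition.
\end{proof}

\subsection{From hexagons to convex curves}\label{curves}
An \emph{oval} is a closed convex curve in $\R^2$ with no three points on a line.
The vertices of a convex polygon always lie on an oval, since we can replace the edges by very flat circular arcs.

Fix an oval $\Gamma$ and a number $r>0$.
A hexagon on $\Gamma$ is \emph{small} if $L$ and $N$ meet in a point $c\in\R^2$, all $p_i$ have distance less than $r$ from $c$, and $p_2$ lies between $c$ and $p_3$.
This is an open condition, and it passes to the mirror hexagon.

\begin{proposition}\label{planar}
Let $H_1,H_2,\dots$ be a dense sequence in the set of small positive hexagons on $\Gamma$.
Let $\varphi_n\colon\Gamma\to\Gamma_n$ be homeomorphisms onto ovals such that $\varphi_n(H_j)$ is positive for all $j\leq n$.
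Then there are projective transformations $T_n$ of the projective plane with $T_n^{-1}\varphi_n(p)\to p$ for every $p\in\Gamma$.
\end{proposition}
\begin{proof}
\textbf{Step 1: signs are preserved.} We claim:
\begin{itemize}
\item[$(*)$] If hexagons $H^{(n)}$ on $\Gamma$ converge to a small hexagon $H$ with $\Delta(H)\neq0$, then $\Delta(\varphi_nH^{(n)})$ has the sign of $\Delta(H)$ for large $n$.
\end{itemize}
As a function of a single vertex, $\Delta$ is affine, and it vanishes at the other vertex on the same line $L$, $M$ or $N$.
So it has at most one further zero on any oval through the hexagon, and it changes sign there.
Moreover, $\Delta>0$ if $p_1=p_2$ or $p_4=p_5$, and $\Delta<0$ if $p_3=p_4$ or $p_6=p_1$.
Therefore a positive hexagon on any oval stays positive if we move $p_1$ or $p_4$ forward, or one of $p_2,p_3,p_5,p_6$ backward, without reaching a neighbor. Here forward means in the direction of increasing indices.

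For $(*)$ we may assume that $H$ is positive, by passing to mirror hexagons.
Choose $H_j$ close to $H$ such that $H$ arises from $H_j$ by moving all six vertices strictly in these directions.
For large $n$ the same holds for $H^{(n)}$.
Thus $\varphi_nH^{(n)}$ arises by such moves from the positive hexagon $\varphi_nH_j$. This proves $(*)$.

\smallskip
\textbf{Step 2: joining and intersecting.}
A \emph{secant} is a line $S$ through two points of $\Gamma$. We write $\varphi_nS$ for the line through their images.
A pair $(z,S)$ is a \emph{flag} if $z\in S$ lies outside $\Gamma$ and has distance less than $r$ from both points of $S\cap\Gamma$.
Three distinct secants that form flags with the same point define a small hexagon.

Given projective transformations $T_n$, call a secant $S$ \emph{good} if there are secants $S_n\to S$ with $\varphi_nS_n=T_nS$ for large $n$.
Call a point \emph{good} if it forms flags with two good secants. We claim:
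\begin{itemize}
\item[$(**)$] A secant $S$ that forms flags with two good points $z\neq z'$ is good.
\end{itemize}
Let $A,B$ be the good secants through $z$, with approximating sequences $A_n,B_n$, and let $A',B'$ be those through $z'$.
We may assume that $S$ is none of them.
Parametrize the secants $\widetilde S$ near $S$ by their signed distances $(\xi,\xi')\in[-\delta,\delta]^2$ from $z$ and $z'$, with $\delta$ small.
For the hexagon of $A,B,\widetilde S$ the sign of $\Delta$ is that of $\xi$, up to a fixed factor.
By $(*)$ and compactness, for large $n$ the determinant $\Delta$ of $\varphi_nA_n,\varphi_nB_n,\varphi_n\widetilde S$ has opposite signs on the two sides $\xi=\pm\delta$ of the square.
The same holds for $A',B'$ on the sides $\xi'=\pm\delta$.
By the Poincar\'e--Miranda theorem the two determinants have a common zero in the square.
There $\varphi_n\widetilde S$ contains $T_nz$ and $T_nz'$, so it equals $T_nS$.
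As $\delta$ was arbitrary, $(**)$ follows.

\smallskip
\textbf{Step 3: a M\"obius net.}
Parametrize $\Gamma$ by a circle, and let $\mathcal S$ be the set of secants whose two parameters differ by less than a small constant.
This set is open and connected, and each of its members is part of a flag. Fix a flag $(z_0,S_0)$ with $S_0\in\mathcal S$.

Consider the following figure. Its points are those of a unit square and the two points at infinity of its sides. Its lines are all horizontal, vertical and diagonal lines that meet the square.
Choose a point $o$ on none of these lines, and a line through $o$ that contains none of these points.
Send this line to infinity, with $o$ as the vertical direction.
Now the points of the figure are bounded, and its lines have bounded slopes.
Place it in coordinates with origin $z_0$ and first axis $S_0$, and apply $(x,y)\mapsto(\delta x,\delta^2y)$ with small $\delta$.
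All its points are then close to $z_0$ and all its lines are close to $S_0$. So all its incidences are flags.

By $(*)$, for large $n$ no three images of the four sides of the square are concurrent.
We \emph{define} $T_n$ by $T_nS=\varphi_nS$ for these four sides, which are thus good.
Their six intersection points are good.
By $(**)$ the diagonals are good, then the center, and then the two midlines.
Repeating this in the four smaller squares, we find that good points are dense in the square.

\smallskip
\textbf{Step 4: propagation.}
Let $(z,S)$ be a flag.
If good secants are dense near $S$, then good points are dense near $z$, by definition.
The converse holds by $(**)$.
Every member of $\mathcal S$ has a neighborhood in which any two secants $S,S'$ are connected by flags $(z,S),(z,S''),(z',S''),(z',S')$.
Hence the set of members of $\mathcal S$ near which good secants are dense is open and closed in $\mathcal S$.
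By Step 3 it is all of $\mathcal S$.

\smallskip
\textbf{Step 5: convergence.}
Let $p\in\Gamma$. By Step 4 there are good points $z,z'$, not collinear with $p$, such that $(z,zp)$ and $(z',z'p)$ are flags with secants in $\mathcal S$.
By $(**)$ there are good secants $S^-,S^+$ through $z$ that bound an arbitrarily thin double wedge around $zp$, and a good secant $S^0$ through $z$ outside this wedge.
For large $n$ the chords $S_n^-,S_n^+,S_n^0$ are disjoint, the point $p$ lies between the first two, and the third does not.
The same is true of their images on $\Gamma_n$.
So $\varphi_n(p)$ lies in that double wedge bounded by $T_nS^-$ and $T_nS^+$ which does not contain $T_nS^0$.
That is, $T_n^{-1}\varphi_n(p)$ lies in the thin wedge around $zp$.
The same holds for $z'$, and therefore $T_n^{-1}\varphi_n(p)\to p$.
\end{proof}

\subsection{From projections to point configurations}\label{views}
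\begin{definition}[generic]
A finite set $X\subset\R^d$ is \emph{generic} if no nonzero quadratic form $f_1f_2-f_3f_4$, with linear forms $f_i$ on $\R^{d+1}$, vanishes on $X$.
\end{definition}
A generic set spans $\R^{d+1}$.
The forms in question are those with at most two positive and at most two negative squares.
They form a closed cone, so being generic is an open condition.

\begin{lemma}\label{generic}
Any $\binom{d+2}2$ points on the boundary of a smooth convex body $K$ can be made generic by an arbitrarily small perturbation on $\partial K$.
\end{lemma}
\begin{proof}
Every point of a quadric $f_1f_2=f_3f_4$ lies on a subspace of codimension at most $2$ inside the quadric.
If the quadric contained an open piece of $\partial K$, it would coincide with $\partial K$ near a nonsingular point, and $\partial K$ would contain a segment.
So this does not happen.
Now treat the points one by one.
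As long as some nonzero form $f_1f_2-f_3f_4$ vanishes on the points treated so far, move the next point off its zero set.
Each such step lowers the dimension of the space of all quadratic forms that vanish on the treated points. Initially this dimension is $\binom{d+2}2$.
\end{proof}

Fix a configuration in general position that contains a generic set $X$, and a sequence of further configurations with the same labels.
For a set $F$ of at most $d-2$ points outside $X$ let
\[U_F=\{(f(x))_{x\in X}\mid f\text{ linear},\ f|_F=0\}\subset\R^X.\]
This space has dimension $d+1-|F|$, and we identify its elements with linear forms.
Define $U_F^n$ in the same way for the $n$-th configuration.
We say that $F$ \emph{recovers} $X$ if the vectors of these configurations can be rescaled by positive factors so that $U_F^n\to U_F$ in the Grassmannian.
Equivalently, the projections of $X$ from $F$ converge to the original projection after linear isomorphisms and positive rescalings.

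\begin{proposition}\label{twoviews}
Let $|F|\leq d-3$, let $F$ be linearly independent in all the configurations, and let $g_+\neq g_-$ be points outside $F\cup X$.
If $F\cup\{g_+\}$ and $F\cup\{g_-\}$ both recover $X$, then so does $F$.
\end{proposition}
\begin{proof}
Write $U_\pm$ and $U_\pm^n$ for the spaces of $F\cup\{g_\pm\}$. They have dimension $k=d-|F|\geq3$.
Rescale so that $U_+^n\to U_+$.
There are positive diagonal matrices $D_n$ with $D_nU_-^n\to U_-$.
It suffices to show that every subsequence has a subsequence along which $U_F^n\to U_F$.

Since $\dim U_F^n\leq k+1$, the intersection $U_+^n\cap U_-^n$ contains a subspace of dimension $k-1$.
Take a singular value decomposition of $D_n$ on this subspace.
After multiplying $D_n$ by a positive scalar, we obtain orthonormal systems $(f_j^n)$ and $(e_j^n)$ with
\[D_nf_j^n=\sigma_j^ne_j^n,\qquad1=\sigma_1^n\geq\dots\geq\sigma_{k-1}^n>0.\]
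Along a subsequence these converge to $f_j\in U_+$, $e_j\in U_-$ and $\sigma_j\geq0$.
As $D_n$ is diagonal, we have $f_1^n\cdot D_nf_j^n=f_j^n\cdot D_nf_1^n$ as functions on $X$.
In the limit, $\sigma_jf_1e_j=f_je_1$ on $X$.
Because $X$ is generic, this is an identity of polynomials.
Since $f_1$ and $f_2$ are independent, unique factorization gives $e_1=\theta f_1$ with $\theta=\pm1$, and then $\sigma_je_j=\theta f_j$ for all $j$.

Thus the $f_j$ are a basis of $U_+\cap U_-$, the space of forms that vanish on $F\cup\{g_+,g_-\}$.
By general position, for each $x\in X$ some $f_j(x)$ is nonzero.
From $D_nf_j^n\to\theta f_j$ we conclude that every diagonal entry of $D_n$ tends to $\theta$.
Hence $U_-^n\to U_-$.
Now $U_F^n$ contains $U_+^n+U_-^n$ and has dimension at most $k+1$, so it tends to $U_++U_-=U_F$.
\end{proof}

\subsection{Placing the centers of projection}\label{cameras}
\begin{proposition}\label{base}
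Let $K\subset\R^d$ be smooth and $\eta>0$.
There is a configuration $Z_0\subset\partial K$ in general position that consists of the following pairwise distinct points.
\begin{enumerate}[\rm i)]
\item Generic \emph{clusters} $A_1,\dots,A_m$ of $\binom{d+2}2$ points each, where $m\geq2$, whose union is $\eta$-dense in $\partial K$.
\item For each \emph{block} $X=A_{i-1}\cup A_i$, where $2\leq i\leq m$, points $g_\omega$ indexed by the $0/1$-words of lengths $1,\dots,d-2$.
\end{enumerate}
For a word $\omega$ let $G_\omega$ be the set of points indexed by its nonempty prefixes.
If $\omega$ has length $d-2$, then $G_\omega\cup\{x\}$ is a face of $Z_0$ for every point $x$ of the block.
\end{proposition}
We call these sets $G_\omega$ of size $d-2$ the \emph{cameras} of the block.
The point $g_\omega$ is the \emph{tip} of the camera $G_\omega$. It belongs to no other camera.

\begin{proof}
\textbf{Step 1: clusters.}
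Choose a simple arc $\gamma$ that is $\eta/4$-dense in $\partial K$.
Let $Q$ be a simplicial polytope whose vertex set lies on $\partial K$ and is very dense there.
Its facets are small, and the radial projection $\partial K\to\partial Q$ is close to the identity.
The facets that meet the image of $\gamma$ have a connected union.
So the graph of $Q$ contains a simple path $a_0,\dots,a_{m+1}$ that stays close to $\gamma$ and leads from near one end of $\gamma$ to near the other.
As $\gamma^{-1}$ is uniformly continuous, the path passes close to every point of $\gamma$.
We may thus assume that $\{a_1,\dots,a_m\}$ is $\eta/2$-dense.

Let $h_i$ expose the edge $a_{i-1}a_i$ of $Q$.
Each $h_i$ can be chosen from an open set in a space of dimension $d-1\geq3$.
So we can make $h_i,h_{i+1},\tau_{a_i}$ linearly independent for $1\leq i\leq m$.
Then $(h_i,h_{i+1})\colon\partial K\to\R^2$ is a submersion near $a_i$, with fibers of dimension $d-3\geq1$.
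Choose $A_i$ close to $a_i$ in the fiber $h_i=h_{i+1}=0$.

\smallskip
\textbf{Step 2: words of length one.}
Say that a set $F$ \emph{sees} a block $X$ if there is a $3$-dimensional space $U$ of linear forms vanishing on $F$ such that, for every $x\in X$, the set $F\cup\{x\}$ is a face exposed by some $f_x\in U$.

Consider $X=A_{i-1}\cup A_i$.
Choose $g_0\in\partial K$ close to $a_i$ with $h_i(g_0)=0$ and $h_{i+1}(g_0)>0$, and put $\tau=\tau_{g_0}$.
Choose a form $k$ with $k(g_0)=0$, independent of $h_i$ and $\tau$, such that the numbers $t_x=k(x)/\tau(x)$ for $x\in X$ are distinct and nonzero.
This is possible because no three points of $\partial K$ are collinear.
Choose $g_1\neq g_0$ very close to $g_0$ on $\partial K$, with $h_i(g_1)=k(g_1)=0$.
Do this for all blocks.
Then $h_i$ vanishes on $X\cup\{g_0,g_1\}$ and is positive on all other points chosen so far.

For small $\delta>0$, move each $x\in X$ to a nearby point $\tilde x\in\partial K$ with $h_i(\tilde x)=\delta\,t_x^2\,\tau(x)$.
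By the submersion property this can be done for all blocks at once, with $\tilde x\to x$ as $\delta\to0$.
For $g\in\{g_0,g_1\}$ let
\[f_x=\delta^{-1}h_i-2t_xk+\beta_x\tau_g,\]
where $\beta_x$ is determined by $f_x(\tilde x)=0$.
As $g_1\to g_0$ and $\delta\to0$, we have $\beta_x\to t_x^2>0$ and $f_x(\tilde y)\to\tau(y)(t_y-t_x)^2$ for $y\in X$.
The form $f_x$ vanishes at $g$, and it is positive at the other one of $g_0,g_1$ because $\beta_x>0$.
At all remaining points it is positive once $\delta$ is small.
So $\{g_0\}$ and $\{g_1\}$ both see the moved block, with $U=\lin(h_i,k,\tau_g)$. We now drop the tildes.

\smallskip
\textbf{Step 3: longer words.}
Suppose that $F=G_\omega$ sees $X$, that $|F|\leq d-3$, and that $\omega$ has not been extended yet. Put $g=g_\omega$.
The common kernel of $U$ has dimension $d-2$, so it contains a vector $u\notin\lin F$.
We can assume $\tau_g(u)=0$. If $F=\{g\}$ this holds because $\tau_g\in U$, and otherwise we subtract a multiple of another point of $F$ from $u$.

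The vector $o=\sum_{x\in X}x$ represents an interior point of $K$, and $f_x(o)>0$ for all $x\in X$.
Choose a form $\psi$ that vanishes on $F\cup\{o\}$ and has $\psi(u)=1$.
The plane spanned by $g,u,o$ cuts $\partial K$ in a convex curve whose tangent at $g$ is spanned by $g$ and $u$.
So for small $\delta>0$ there are points
\[g_\pm=g+\lambda_\pm u+\delta o\in\partial K,\qquad\lambda_-<0<\lambda_+,\]
with $\lambda_\pm\to0$ and $\delta/\lambda_\pm\to0$ as $\delta\to0$. We add them as $g_{\omega0}$ and $g_{\omega1}$.

For $f\in U$ put $f^+=f-(\delta/\lambda_+)f(o)\,\psi$.
This form depends linearly on $f$, tends to $f$ as $\delta\to0$, and vanishes on $F\cup\{g_+\}$. Moreover
\[f^+(g_-)=\delta f(o)\,(1-\lambda_-/\lambda_+).\]
For $x\in X$ choose $f\in U$ close to $f_x$ with $f^+(x)=0$.
Then $f(o)>0$, so $f^+$ exposes the independent set $F\cup\{g_+,x\}$.
Hence $F\cup\{g_+\}$ sees $X$, and by symmetry so does $F\cup\{g_-\}$.
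The sets of all other unextended words, in any block, do not contain $g$. They still see their blocks by (P2).
We continue until all words of length $d-2$ are reached.

Finally, by (P1) and Lemma \ref{generic}, a small perturbation on $\partial K$ makes the clusters generic and puts all points in general position.
\end{proof}

\subsection{Placing the hexagons}\label{placing}
For each camera $G$ of $Z_0$, with block $X$, we fix the following data.

\emph{Coordinates.}
Write $G=G'\cup\{v,w\}$, where $v$ is the tip.
Let $t$ be a form that exposes $G'\cup\{v\}$ in $Z_0$, with $t(w)=1$. For $d=4$ we take a multiple of $\tau_v$.
Choose a complement $R\cong\R^3$ of $\lin G$ on which both $t$ and $\tau_v$ vanish.
For $d\geq5$ this is possible because the two forms are independent on $\lin G$.
Modulo $\lin G'$ we write vectors as $(p,s,t)=p+sv+tw$ with $p\in R$.
Thus $p$ is the projection from $G$.

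On the space $E=R\oplus\R v\oplus\R w$ the form $\tau_v$ is a positive multiple of $t$.
The section of $K$ with $E$ is a smooth convex body.
Near $v$ its boundary therefore consists of the points
\begin{equation}\label{osc}
\bigl(p,\ 1,\ q(p)+o(|p|^2)\bigr)\in E,
\end{equation}
where $q$ is a positive definite quadratic form on $R$. We also write $q$ for its bilinear form.

\emph{An oval.}
A form that exposes $G$ defines an affine plane in $R$.
The set $Z_0\setminus G$ projects to this plane.
The points of $X$ become distinct vertices of the convex hull, and no other point has the same image as a point of $X$.
Surround the other images by tiny squares, and draw an oval $\Gamma_G$ through the vertices of the enlarged convex hull.
Then $X$ projects to $\Gamma_G$, and all other points of $Z_0\setminus G$ project to its interior.

We choose $r$ so small that $q(x,y)>0$ for all points $x\in\Gamma_G$ and $y$ in the plane with $|x-y|<r$.
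Small hexagons on $\Gamma_G$ refer to this value of $r$.

\begin{proposition}\label{gadget}
Let $Z\subset\partial K$ be a finite set that contains $G$, such that $t>0$ on $Z\setminus(G'\cup\{v\})$.
Let $p_1,\dots,p_6$ be a small positive hexagon on $\Gamma_G$.
Then there are points $y_1,\dots,y_6\in\partial K\cap E$, arbitrarily close to $v$, such that
\begin{enumerate}[\rm i)]
\item $y_i$ projects to $p_i$, and the heights $s(y_i)$ satisfy \eqref{weave},
\item $G'\cup\{y_i,y_j\}$ is a face of $Z\cup\{y_1,\dots,y_6\}$ for all $i\neq j$.
\end{enumerate}
\end{proposition}
\begin{proof}
We use the notation \eqref{abc}, and we identify $M,L,N$ with the index pairs $14$, $23$, $56$.

Rotating the line $M$ slightly about $b$ gives a linear form on $R$ that vanishes at $b$, is positive at $p_1,p_4,p_5,p_6$ and is negative at $p_2,p_3$.
By Lemma \ref{algebra} i), the vector $a$ is a positive combination of $b$ and $p_4$, and $c$ is a positive combination of $b$ and $p_5$.
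So the form is positive at $a$ and $c$.
Perturb it to a form $f_{MN}$ that keeps all these strict signs and has $f_{MN}(b)<0$.
Rescale the $p_i$ so that
\[f_{MN}(p_1)=f_{MN}(p_4)=1,\qquad q(p_2)=q(p_3)=1,\qquad f_{MN}(p_j)=q(p_j)\ \text{ for }j=5,6.\]
With this scaling $\lambda<1<\mu$.
As the hexagon is small, $c$ is a positive multiple of the point $L\cap N$, and
\[0<q(c,p_2+p_3)=(\alpha_3-\beta_3)\bigl(1+q(p_2,p_3)\bigr).\]
Hence $\alpha_3>\beta_3$, and Lemma \ref{algebra} i) gives $\alpha_1>\beta_1$.

For each $(I,J)\in\{(M,L),(L,N),(M,N)\}$ there are now a linear form $f_{IJ}$ on $R$ and a number $\gamma_{IJ}>0$ with
\begin{equation}\label{forms}
f_{IJ}(p_i)=1\ \text{ for }i\in I,\qquad f_{IJ}(p_j)=\gamma_{IJ}\,q(p_j)\ \text{ for }j\in J.
\end{equation}
Indeed, the four vectors satisfy just one linear relation, which is listed in \eqref{abc}. It is respected if we take
\[\gamma_{ML}=\frac{1-\lambda}{\alpha_1-\beta_1},\qquad\gamma_{LN}=\frac{\alpha_3-\beta_3}{f_{MN}(c)},\qquad\gamma_{MN}=1.\]

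For small $\rho>0$ put $\rho_M=\rho^3$, $\rho_L=\rho^2$ and $\rho_N=\rho$.
For $i\in I$ let $y_i$ be the point \eqref{osc} with $p=\rho_Ip_i$. It tends to $v$ as $\rho\to0$.
We represent it by the vector
\[y_i=\bigl(p_i,\ \rho_I^{-1},\ \rho_I\,(q(p_i)+o(1))\bigr).\]

i) The heights on $M$ dominate those on $L$, which dominate those on $N$.
So for small $\rho$ we have $14\succ25$.
The relations $13\succ24$, $46\succ15$ and $25\succ36$ follow from $\lambda<1$, $\mu>1$ and $\alpha_3>\beta_3$, respectively.

ii) Fix one of the three pairs $(I,J)$ and use the coordinates $(p,s',t')=(p,\rho_Is,\rho_J^{-1}t)$.
The points of $I$ tend to $(p_i,1,0)$, and those of $J$ tend to $(p_j,0,q(p_j))$.
These four limits are linearly independent, because $1-\lambda$, $\alpha_3-\beta_3$ and $1-\mu$ are nonzero.
By \eqref{forms} the form
\[s'+\gamma_{IJ}\,t'-f_{IJ}(p)\]
vanishes on them.
After changing its coefficients by $o(1)$, we obtain a form $\Phi$ that vanishes on $G'$ and on the four points themselves.

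For small $\rho$ the form $\Phi$ is positive on all other points:
\begin{itemize}
\item At $v$ we have $p=0$, $t'=0$ and $s'>0$.
\item At every other point of $Z\setminus G'$, the coordinate $t'$ tends to $+\infty$ while $p$ and $s'$ stay bounded.
\item At the remaining two new points, $t'\to+\infty$ if $(I,J)=(M,L)$, and $s'\to+\infty$ if $(I,J)=(L,N)$, while the other coordinates stay bounded.
If $(I,J)=(M,N)$, the values of $\Phi$ tend to $-f_{MN}(p_2)>0$ and $-f_{MN}(p_3)>0$.
\end{itemize}
So $G'$ and the four points form a face. Every set $G'\cup\{y_i,y_j\}$ lies in one of these three faces.
\end{proof}

\section{Results}
\subsection{Simplicial polytopes of prescribed shape}
\begin{theorem}\label{main}
Let $d\geq4$, let $K\subset\R^d$ be a convex body and let $\varepsilon>0$.
There is a simplicial $d$-polytope $P$ with the following properties.
\begin{enumerate}[\rm i)]
\item The vertex set of $P$ has Hausdorff distance less than $\varepsilon$ from $\partial K$.
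\item For every realization $P'$ of $P$ there is a projective transformation $T$, finite on $P'$, such that $|T(v')-v|<\varepsilon$ for all vertices $v$ of $P$.
\item If $K$ is smooth, then all vertices of $P$ lie on $\partial K$.
\end{enumerate}
\end{theorem}
\begin{proof}
Smooth bodies are dense among convex bodies, so we may assume that $K$ is smooth.
By Lemma \ref{cone} we can choose $0<\eta<\varepsilon/10$ with this property: if some set of vertices of a polytope is within Hausdorff distance $3\eta$ of $\partial K$, then all edges of the polytope are shorter than $\varepsilon/5$.
Take $Z_0$ from Proposition \ref{base}, and let $A$ be the union of its clusters.

\smallskip
\textbf{Step 1: a sequence of polytopes.}
For each camera $G$ fix the data of Section \ref{placing}.
Also fix a dense sequence of small positive hexagons on $\Gamma_G$ that are pairwise disjoint and avoid the image of the block.

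Given $n$, we insert the first $n$ hexagons of every camera, one at a time, by Proposition \ref{gadget}.
We maintain the following conditions for every camera $G$:
\begin{itemize}
\item its form $t$ is positive on all points outside $G'\cup\{v\}$;
\item its block and its hexagons project to distinct points of $\Gamma_G$, and all other points outside $G$ project to the interior of $\Gamma_G$;
\item the faces $G'\cup\{y_i,y_j\}$ of its hexagons are still faces.
\end{itemize}
Suppose that we insert a hexagon for a camera with tip $v$.
For this camera the first condition persists because $t$ is a positive multiple of $\tau_v$ on $E$, and the second holds by construction.
No other camera contains $v$. So for the other cameras these two conditions persist if the new points are close enough to $v$.
The third condition persists for all cameras by (P2), since none of the faces in it contains $v$.

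The second condition shows that $G\cup\{y\}$ is a face whenever $y$ projects to $\Gamma_G$.
Hence all inserted hexagons are certified.
They stay certified if we perturb all points slightly on $\partial K$, by less than $\eta$, into general position.
We also keep the faces $G\cup\{y\}$ and the cyclic order of the projections of these points $y$.
The convex hull is then a simplicial polytope $P_n$ that satisfies i) and iii).

\smallskip
\textbf{Step 2: the clusters converge.}
Suppose that ii) fails for every $P_n$, and let $P_n'$ be a realization for which it fails.
We use the vertices of $P_n'$ that are labeled by $Z_0$ as the sequence of configurations in Section \ref{views}.

Let $G$ be a camera with block $X$.
Project $P_n'$ from $G$, and draw an oval $\Gamma_n$ through the vertices of the resulting polygon.
The points of $X$ and of the first $n$ hexagons lie in the link of $G$, so they have the same cyclic order on $\Gamma_n$ as on $\Gamma_G$.
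This correspondence extends to a homeomorphism $\varphi_n\colon\Gamma_G\to\Gamma_n$.
By Proposition \ref{certified} it maps the first $n$ hexagons to positive hexagons.

By Proposition \ref{planar}, the projections of $X$ converge to the original projection after linear isomorphisms and rescalings by nonzero factors.
In a convex polygon all cyclically ordered triples have the same orientation.
Hence for large $n$ all products of three of the factors have the same sign.
So the factors themselves have the same sign, and we can take them positive. Thus $G$ recovers $X$.

We now apply Proposition \ref{twoviews} to $G_{\omega0}$ and $G_{\omega1}$, for shorter and shorter words $\omega$.
The sets $G_\omega$ are faces, so they are independent in every realization.
In the end, the empty set recovers $X$.
That is, for the block $A_{i-1}\cup A_i$ there are linear isomorphisms $T_n^{(i)}$ of $\R^{d+1}$ under which the rays of its vertices in $P_n'$ converge to the corresponding rays of $Z_0$.

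Consecutive blocks share a cluster, and a cluster contains $d+2$ points in general position.
Hence $T_n^{(i+1)}(T_n^{(i)})^{-1}$ tends to the identity after positive scaling.
So the maps $T_n=T_n^{(2)}$ make all points of $A$ converge.

\smallskip
\textbf{Step 3: all vertices are close.}
Let $n$ be so large that $T_n$ takes every cluster vertex of $P_n'$ to within $\eta$ of its position in $Z_0$.
By Lemma \ref{cone} and the choice of $\eta$, the transformation $T_n$ is finite on $P_n'$, and all edges of $T_nP_n'$ and of $P_n$ are shorter than $\varepsilon/5$.
Every camera point is adjacent to a cluster point, and every hexagon point is adjacent to a camera point.
Therefore
\[|T_n(v')-v|<4\cdot\frac\varepsilon5+2\eta<\varepsilon\]
for every vertex $v$ of $P_n$. This contradicts the choice of $P_n'$.
\end{proof}

\subsection{Inscribability in convex bodies}
For a convex body $L\subset\R^d$ let $\mathcal I(L)$ be the set of combinatorial types of simplicial $d$-polytopes that have a realization with all vertices on $\partial L$.

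\begin{theorem}\label{bodies}
Let $d\geq4$, let $K,L\subset\R^d$ be convex bodies, and let $K$ be smooth.
\begin{enumerate}[\rm i)]
\item $\mathcal I(K)\subset\mathcal I(L)$ if and only if $K$ is a Hausdorff limit of projective images of $L$.
\item If $L$ is smooth, then $\mathcal I(K)\subset\mathcal I(L)$ if and only if $K$ is an ellipsoid or is projectively equivalent to $L$.
\item If $L$ is smooth, then $\mathcal I(K)=\mathcal I(L)$ if and only if $K$ and $L$ are projectively equivalent.
\end{enumerate}
\end{theorem}
We use a theorem of Benz\'ecri \cite{B60}: the projective group acts properly on the space of pairs consisting of a convex body and an interior point.
Thus, if $(L_n,x_n)$ and $(S_nL_n,S_nx_n)$ both converge to such pairs, then the projective transformations $S_n$ have a convergent subsequence.
The description of the limits of a smooth body in the proof of ii) also goes back to Benz\'ecri. We include it for completeness.

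\begin{proof}~
\begin{enumerate}[\rm i)]
\item Let $T_nL\to K$, and let $P$ be a simplicial polytope inscribed in $K$.
For large $n$ we can move its vertices to $\partial(T_nL)$ without changing its type. So $P$ is inscribable in $L$.

Conversely, let $\mathcal I(K)\subset\mathcal I(L)$.
Take $P$ from Theorem \ref{main}, a realization $P'$ inscribed in $L$, and the corresponding transformation $T$.
The image of the cone over $L$ has the points $T(v')$ on its boundary, and these are within Hausdorff distance $2\varepsilon$ of $\partial K$.
By Lemma \ref{cone}, $T$ is finite on $L$ for small $\varepsilon$, and $TL\to K$ as $\varepsilon\to0$.

\item Let $x_n$ be interior points of $L$ at distance $t_n\to0$ from $\partial L$.
Take orthonormal coordinates $(u,h)\in\R^{d-1}\times\R$ centered at a nearest boundary point, so that $x_n=(0,t_n)$.
By positive curvature $L\subset\{h\geq c|u|^2\}$, with $c>0$ independent of $n$.
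In the coordinates $(u/\sqrt{t_n},h/t_n)$ this inclusion persists, and along a subsequence $L$ converges locally to a solid paraboloid.
Hence the images of $(L,x_n)$ under
\[(u,h)\longmapsto\frac{(\sqrt{t_n}\,u,\ h)}{h+t_n}\]
converge to an ellipsoid with its center. Together with i), this proves the ``if'' part.

Conversely, let $T_nL\to K$. Fix an interior point $x$ of $K$ and put $x_n=T_n^{-1}x$.
If a subsequence of $(x_n)$ converges to an interior point of $L$, then $K$ is projectively equivalent to $L$ by properness.
Otherwise the previous paragraph and properness show that $K$ is an ellipsoid.

\item Apply ii) in both directions. Any two ellipsoids are projectively equivalent.\qedhere
\end{enumerate}
\end{proof}

\subsection{Polytopes that are not scribable}\label{scribe}
Following \cite{CP17}, a face \emph{strongly cuts} a ball if its relative interior meets the ball.
It \emph{strongly avoids} the ball if it is cut out by a supporting hyperplane that has the ball on the same side as the polytope.
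Scribability is meant in this strong sense.

\begin{theorem}\label{nonscribable}
Let $d\geq4$.
\begin{enumerate}[\rm i)]
\item For every $D\geq1$ there is a simplicial $d$-polytope with the following property.
For none of its realizations is there a nonzero polynomial of degree at most $D$ that is nonnegative at all vertices and nonpositive at some point of every facet.
\item There is a simplicial $d$-polytope that is not $(i,j)$-scribable for any $0\leq i\leq j\leq d-1$.
In particular it is not $(0,d-1)$-scribable.
\end{enumerate}
\end{theorem}
\begin{proof}~
\begin{enumerate}[\rm i)]
\item A $C^2$-small perturbation of the unit ball gives a smooth body $K$ whose boundary contains open pieces of $D$ different spheres.
A polynomial that vanishes on $\partial K$ is divisible by the equations of all these spheres. So it is zero if its degree is at most $D$.

Suppose that the statement fails for the polytopes of Theorem \ref{main}, for a sequence $\varepsilon\to0$.
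Regard the polynomials as forms of degree $D$ on $\R^{d+1}$, transport them by the transformations $T$, and normalize them.
A subsequence converges to a form $f\neq0$.
Every point of $\partial K$ is a limit of vertices of the polytopes $TP'$, so $f\geq0$ on $\partial K$.
By Lemma \ref{cone} the diameters of their facets tend to zero, so also $f\leq0$ on $\partial K$.
This contradicts the choice of $K$.

\item Take $D=2$.
In an $(i,j)$-scribed realization no vertex is interior to the ball, since each vertex lies in an $i$-face.
Every facet meets the ball, since it contains a $j$-face.
So the equation of the sphere contradicts i).
The same argument applies to the spherical realizations of \cite{CP17}, with the Lorentzian form on the cone.\qedhere
\end{enumerate}
\end{proof}
An edge-tangent realization shows that Theorem \ref{nonscribable} is false for $d=3$ and $D=2$.
Hence Theorem \ref{main} does not extend to dimension $3$.

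\subsection{Chirotopes and Delaunay triangulations}
A polytopal simplicial sphere determines some signs of the chirotope of its vertices. Such partial information is used in \cite{F17} to prove non-realizability.
Our last result shows that any realizable pattern can be determined in this way.
It also covers Delaunay triangulations of $S^{d-1}$, that is, boundary complexes of simplicial polytopes inscribed in the unit sphere.

\begin{theorem}\label{chiro}
Let $d\geq4$.
\begin{enumerate}[\rm i)]
\item Let $\chi$ be the chirotope of a realizable uniform matroid polytope of rank $d+1$.
There is a simplicial $d$-polytope with a set of vertices whose chirotope is $\pm\chi$ in every realization.
\item For every $\varepsilon>0$ there is a Delaunay triangulation of an $\varepsilon$-dense subset of $S^{d-1}$ such that every combinatorially equivalent Delaunay triangulation agrees with it up to $\varepsilon$, vertex by vertex, after a M\"obius transformation.
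\end{enumerate}
\end{theorem}
\begin{proof}~
\begin{enumerate}[\rm i)]
\item Let $V\subset\R^d$ realize $\chi$. Choose $\varepsilon$ so small that moving the points of $V$ by $2\varepsilon$ does not change the chirotope.
Apply Theorem \ref{main} to $\conv V$, and select a vertex within distance $\varepsilon$ of each point of $V$.
A projective transformation that is finite on a polytope preserves the chirotope of its vertices up to a global sign.

\item Apply Theorem \ref{main} to the unit ball $B$, with an error much smaller than $\varepsilon$.
If $P'$ is inscribed in $B$, then $TB$ is an ellipsoid close to $B$, by Lemma \ref{cone}.
An affine map close to the identity takes this ellipsoid onto $B$.
Its composition with $T$ preserves $B$, so it acts on $S^{d-1}$ as a M\"obius transformation.\qedhere
\end{enumerate}
\end{proof}

\end{document}
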